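\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Oc}{{\bf O}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\qd}{\hfill$\Box$\medskip}

\begin{document}

\title{Octonions: $E_{8}$ Lattice to $\Lambda_{24}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Although there is no Hopf fibration $S^{7}\longrightarrow S^{23}\longrightarrow \Oc P^{2}$, we construct a discrete one. The entire Leech lattice is a union of copies of the $E_{8}$ lattice that meet only at the origin, one over each rational point of the octonion projective plane, with scale equal to the height of the point. We also split the inner shell of every Barnes--Wall lattice of dimension at least 8 into $E_{8}$ root systems, as Dixon did in dimension 16.
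\end{abstract}

\section*{1. $E_{8}$ to $\Lambda_{16}$, All Shells.}

Dixon {\bf [1]} used the octonionic Hopf map to split the 4320 minimal vectors of $\Lambda_{16}$ into 18 copies of the roots of $E_{8}$. Our main result, Theorem 1, goes one octonion dimension higher and covers every shell. It is assembled from 16-dimensional pieces, so we treat those first.

Let $\Oc$ be the octonions, with $N(x)=x\bar{x}$ and $\ip{x}{y}=N(x+y)-N(x)-N(y)$. Any two octonions generate an associative subalgebra, $N$ is multiplicative, and {\bf [3]}
\begin{equation}\label{id}
\ip{ax}{y}=\ip{x}{\bar{a}y}=\ip{a}{y\bar{x}},\qquad
\bar{a}(bx)+\bar{b}(ax)=\ip{a}{b}x .
\end{equation}
Let $\OO$ be Coxeter's ring of integral octonions. We use three standard facts {\bf [2,3,4]}.
\begin{itemize}
\item[(a)] $(\OO,N)$ is $E_{8}$, the unique even unimodular lattice of rank 8. It has $240\sigma_{3}(n)$ elements of norm $n$, where $\sigma_{3}(n)=\sum_{d|n}d^{3}$. (Roots have norm 1 in this convention.)
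\item[(b)] For every $a\in\Oc$ there is $b\in\OO$ with $N(a-b)\leq\frac{1}{2}$.
\item[(c)] $N$ induces a nondegenerate quadratic form on $\OO/2\OO$, and every isometry of this form lifts to an isometry of $\OO$. Each class of odd norm contains exactly one pair $\pm u$ of units.
\end{itemize}

An {\it $E_{8}$ fibration} of a lattice is a family of sublattices, each similar to $E_{8}$, such that every nonzero lattice vector lies in exactly one of them.

For $k=2,3$ define ${\cal C}_{k}$ to be the set of nonzero $k\times k$ matrices over $\OO$ of the form $uu^{\dagger}$, where the entries of the column $u\in\Oc^{k}$ lie in an associative subalgebra. Any one entry of $u$ can be made real and nonnegative without changing $uu^{\dagger}$. These are the positive integral Hermitian matrices of rank one. Let ${\cal P}_{k}$ be the set of primitive ones. Each $A\in{\cal C}_{k}$ is a positive integer $n(A)$ times a unique element of ${\cal P}_{k}$, and ${\cal P}_{k}$ is the set $\Oc P^{k-1}({\bf Q})$ of rational points of $\Oc P^{k-1}$.

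The Hopf map sends a column $v=(x,y)$ to
\[
vv^{\dagger}=\begin{bmatrix}N(x)&x\bar{y}\\ y\bar{x}&N(y)\end{bmatrix}.
\]
Fix
\begin{equation}\label{B}
B=\begin{bmatrix}\alpha&\bar{c}\\ c&\beta\end{bmatrix}\in{\cal P}_{2},\qquad \alpha\beta=N(c).
\end{equation}
The $v\in\Oc^{2}$ with $vv^{\dagger}\in\R B$ form an 8-dimensional space $\ell_{B}$, and $vv^{\dagger}=N_{B}(v)B$ defines a quadratic form $N_{B}$ on it. If $\alpha>0$, then
\[
\ell_{B}=\{(x,\alpha^{-1}cx):x\in\Oc\},\qquad N_{B}(v)=N(x)/\alpha .
\]
If $\alpha=0$, then $\ell_{B}=0\oplus\Oc$ and $N_{B}(v)=N(y)$. Define $F_{B}=\ell_{B}\cap\OO^{2}$. Every nonzero $v\in\OO^{2}$ lies in exactly one $F_{B}$.

\st{Lemma 1.} {\it $(F_{B},N_{B})$ is isometric to $(\OO,N)$.}

\pf Induct on $\alpha$, the case $\alpha=0$ being clear. If $\alpha>0$, choose $b\in\OO$ with $N(\alpha^{-1}c-b)\leq\frac{1}{2}$. Let $B'$ have entries
\[
\alpha'=\beta-\ip{c}{b}+\alpha N(b),\qquad \beta'=\alpha,\qquad c'=\overline{c-\alpha b}.
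\]
This change of entries is invertible over $\Z$, and $\alpha'=\alpha N(\alpha^{-1}c-b)$. So $B'\in{\cal P}_{2}$ and $\alpha'<\alpha$. The map $v=(x,y)\mapsto v'=(y-bx,x)$ is an automorphism of the group $\OO^{2}$, and for $v\in\ell_{B}$ we have $v'v'^{\dagger}=N_{B}(v)B'$. It therefore carries $(F_{B},N_{B})$ isometrically onto $(F_{B'},N_{B'})$. \qd

For $h,k\in\R$ and $s\in\Oc$, the form
\begin{equation}\label{Q}
hN(x)+kN(y)+\ip{sx}{y}
\end{equation}
is a linear function of $vv^{\dagger}$, by (\ref{id}). On $F_{B}$ it is thus a multiple of $N_{B}$. Whenever (\ref{Q}) is positive definite, the $F_{B}$ form an $E_{8}$ fibration.

For example, take $h=k=2$ and $s\in\OO$ of norm 2. Then (\ref{Q}) equals $N(x)+N(x+\bar{s}y)$, which is the usual doubling construction of $\Lambda_{16}$. We obtain
\[
\Lambda_{16}\stackrel{E_{8}}{\longrightarrow}\Oc P^{1}({\bf Q}),
\]
and $4320/240=18$ of the fibres meet the inner shell, as in {\bf [1]}. (We claim no novelty for Lemma 1. It is a form of the Euclidean algorithm for $\OO$; compare {\bf [5,6]}, and {\bf [7]} for the associated theta series. The Hopf map on pairs of units was recently studied in {\bf [8]}.)

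\section*{2. $E_{8}$ to $\Lambda_{24}$ with Octonions.}

Fix $g\in\OO\setminus2\OO$ with $N(g)=4$. Such elements exist because $\sigma_{3}(4)>1$. Define on $\OO^{3}$
\begin{equation}\label{q}
q(x,y,z)=2N(x)+3N(y)+2N(z)+\ip{gx}{y}+\ip{x}{z}.
\end{equation}
Completing squares gives
\begin{equation}\label{sq}
6q=N(x)+2N(y')+3N(z'),\qquad y'=gx+3y,\quad z'=x+2z .
\end{equation}
(Building $\Lambda_{24}$ from three copies of $E_{8}$, or as a Hermitian tensor product with $E_{8}$, is a familiar idea {\bf [9,10,11,12]}. The useful feature of (\ref{sq}) is that the last coordinate is attached only to $x$, and only modulo 2.)

\st{Lemma 2.} {\it $(\OO^{3},q)$ is the Leech lattice $\Lambda_{24}$.}

\pf The form $q$ is integer valued and positive definite. By (\ref{sq}) its bilinear form has determinant $(3^{8}2^{8})^{2}(\frac{1}{6}\cdot\frac{1}{3}\cdot\frac{1}{2})^{8}=1$. The Leech lattice is the only even unimodular lattice of rank 24 without roots {\bf [2]}, so it remains to exclude $q=1$.

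Suppose that $N(x)+2N(y')+3N(z')=6$. If $x=0$, then $y'\in3\OO$ and $z'\in2\OO$, so the sum is 0 or at least 12. Hence $x\neq0$. If $y'=0$, then $4x=\bar{g}(gx)\in3\OO$, so $N(x)\geq9$. Hence $y'\neq0$. If $z'=0$, then $x\in2\OO$. The three norms are therefore $(1,1,1)$, or $(4,1,0)$ with $x\in2\OO$.

In both cases $y'$ is a unit and $x$ is congruent modulo $3\OO$ to a unit $u$. So $g=(gu)\bar{u}$ is congruent modulo $3\OO$ to the unit $\epsilon=y'\bar{u}$. With $|\cdot|=\sqrt{N}$ this gives $|g-\epsilon|\geq3=|g|+|\epsilon|$. Thus $g=-2\epsilon$, contrary to the choice of $g$. \qd

Next we examine the coordinate $x$ on a fibre $F_{B}$. Write $\pi:F_{B}\to\OO$ for $(x,y)\mapsto x$, and $\ip{\ }{\ }_{B}$ for the bilinear form of $N_{B}$. In the notation of (\ref{B}), the adjoint of $\pi$ is $\pi^{*}p=(\alpha p,cp)$, and
\[
N(\pi v)=\alpha N_{B}(v),\qquad N_{B}(\pi^{*}p)=\alpha N(p).
\]
Using Lemma 1, choose an isometry $\kappa:\OO\to F_{B}$, and define $t\in\OO$ by $\kappa t=\pi^{*}1=(\alpha,c)$. Then
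\begin{equation}\label{t}
N(t)=\alpha,\qquad \ip{1}{\pi\kappa p}=\ip{t}{p}\quad(p\in\OO).
\end{equation}
The key point is that, modulo 2, the map $\pi$ is an octonion multiplication.

\st{Lemma 3.} {\it There are isometries $\iota:\OO\to F_{B}$ and $\theta:\OO\to\OO$ such that}
\[
\pi\iota u\equiv\theta(tu)\pmod{2\OO}\qquad\mbox{\it for all }u\in\OO .
\]

\pf Let $L_{t}$ be left multiplication by $t$. Let $f$ and $f'$ be the maps induced on $V=\OO/2\OO$ by $\pi\kappa$ and $L_{t}$. It is enough to find isometries $\phi,\chi$ of $V$ with $f\phi=\chi f'$. Indeed, by (c) they lift to $\tilde{\phi},\tilde{\chi}$, and we take $\iota=\kappa\tilde{\phi}$ and $\theta=\tilde{\chi}$.

If $\alpha$ is odd, then $f$ and $f'$ preserve the nondegenerate form on $V$, so they are isometries. Take $\phi=1$ and $\chi=ff'^{-1}$.

Let $\alpha$ be even. Since $F_{B}\cap2\OO^{2}=2F_{B}$, we have
\begin{equation}\label{ker}
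\pi^{*}p\in2F_{B}\iff cp\in2\OO .
\end{equation}
In particular $t\in2\OO$ if and only if $c\in2\OO$. In that case $\pi^{*}$ vanishes modulo 2, so $f=f'=0$ and we are done.

In the remaining case $t$ and $c$ both have even norm and lie outside $2\OO$. Call a linear map modulo 2 {\it half singular} if its kernel and image are totally singular of dimension 4. We claim that $L_{a}$ is half singular whenever $N(a)$ is even and $a\notin2\OO$. Its image is totally singular since $N(ap)=N(a)N(p)$. Choose $b\in\OO$ with $\ip{a}{b}$ odd. If $ap\in2\OO$, then (\ref{id}) gives $p\equiv\bar{a}(bp)$, so $N(p)$ is even. Thus the kernel is totally singular too. Both dimensions are at most 4 and their sum is 8, which proves the claim.

So $f'$ is half singular. By (\ref{ker}) and the claim for $c$, the kernel of $\pi^{*}$ modulo 2 is totally singular of dimension 4. Its image is totally singular because $\alpha$ is even. Hence $\pi^{*}$ is half singular. A totally singular 4-space is its own perpendicular, so the adjoint $\pi$ is half singular, and so is $f$.

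By Witt's extension theorem there is an isometry $\phi$ of $V$ taking $\ker f'$ to $\ker f$. Then $f\phi$ and $f'$ have the same kernel, so $f\phi=\chi_{0}f'$ for a linear bijection $\chi_{0}$ between their images. These images are totally singular, so $\chi_{0}$ is an isometry. Witt's theorem extends it to the required $\chi$. \qd

\section*{3. The Leech Fibration.}

For a general $\xi\in\OO^{3}$ the matrix $\xi\xi^{\dagger}$ does not lie in ${\cal C}_{3}$, because the entries of $\xi$ need not associate. There is a topological obstruction as well. A sphere bundle $S^{7}\to S^{23}\to\Oc P^{2}$ would have a mapping cone with cohomology ring $\Z[u]/(u^{4})$, $\deg u=8$, and no such space exists ({\bf [13]}, Corollary 4L.10). We build a replacement for $\xi\xi^{\dagger}$ separately over each line through the point $A_{\infty}={\rm diag}(0,0,1)$.

Write a Hermitian $3\times3$ matrix over $\OO$ as
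\[
A=\begin{bmatrix}X&w\\ w^{\dagger}&\gamma\end{bmatrix},\qquad w\in\OO^{2},\quad\gamma\in\Z .
\]
Taking the last entry of $u$ real in $A=uu^{\dagger}$, we see that $A\in{\cal C}_{3}$ exactly when $\gamma>0$ and $\gamma X=ww^{\dagger}$, or $\gamma=0$, $w=0$ and $X\in{\cal C}_{2}$. For $B\in{\cal P}_{2}$ define the line
\begin{align*}
{\cal L}_{B}&=\{A\in{\cal C}_{3}:X\in\Z B\}\\
&=\left\{\begin{bmatrix}\lambda B&w\\ w^{\dagger}&\gamma\end{bmatrix}\neq0:\ \lambda,\gamma\in\Z_{\geq0},\ w\in F_{B},\ \lambda\gamma=N_{B}(w)\right\}.
\end{align*}
These lines cover ${\cal C}_{3}$, and two of them share only the multiples of $A_{\infty}$. In the same way the rank 16 lattices $M_{B}=F_{B}\oplus\OO$ cover $\OO^{3}$, and two of them share only $0\oplus0\oplus\OO$.

For each $B$ choose $\kappa,t,\iota,\theta$ as in Section 2. Define
\[
j_{B}:{\cal C}_{2}\to{\cal L}_{B},\qquad
\begin{bmatrix}\lambda&\bar{p}\\ p&\gamma\end{bmatrix}\mapsto
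\begin{bmatrix}\lambda B&\kappa p\\ (\kappa p)^{\dagger}&\gamma\end{bmatrix}.
\]
This is a bijection and the restriction of a linear map, so it matches primitive elements with primitive elements. Define also
\[
i_{B}:\OO^{2}\to M_{B},\qquad
(u,r)\mapsto\Bigl(\iota u,\ \theta r+\tfrac{1}{2}\bigl(\theta(tu)-\pi\iota u\bigr)\Bigr).
\]
By Lemma 3 the last entry is integral, and $i_{B}$ is an isomorphism of groups. If $i_{B}(u,r)=(x,y,z)$, then $x=\pi\iota u$ and
\begin{equation}\label{glue}
x+2z=\theta(tu+2r).
\end{equation}
Now transport the Hopf map to $M_{B}$. Set $\eta(0)=0$, and for $(u,r)\neq0$ set
\begin{equation}\label{eta}
\eta\bigl(i_{B}(u,r)\bigr)=j_{B}\begin{bmatrix}N(u)&u\bar{r}\\ r\bar{u}&N(r)\end{bmatrix}.
\end{equation}
For every $B$ this gives $\eta(0,0,z)=N(z)A_{\infty}$. So the definitions agree on overlaps, and $\eta$ is defined on all of $\OO^{3}$.

For example, if $B={\rm diag}(1,0)$ we may take $\kappa p=(\bar{p},0)$, $t=1$, $\iota u=(u,0)$ and $\theta=1$. Then $\eta(\xi)=\xi\xi^{\dagger}$ for $\xi=(x,0,z)$.

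Finally define the {\it height}
\[
T(A)={\rm Re}\,{\rm tr}(HA),\qquad
H=\begin{bmatrix}2&\bar{g}&1\\ g&3&0\\ 1&0&2\end{bmatrix}.
\]
The matrix $H$ is positive definite of determinant 1.

\st{Theorem 1.} {\it The map $\eta:\Lambda_{24}\to{\cal C}_{3}\cup\{0\}$ has the following properties.
\begin{itemize}
\item[(i)] The upper left $2\times2$ block of $\eta(x,y,z)$ is the Hopf image of $(x,y)$.
\item[(ii)] $T(\eta(\xi))=q(\xi)$ for all $\xi$.
\item[(iii)] For every $A\in{\cal P}_{3}$, the set $G_{A}=\{\xi:\eta(\xi)\in\Z A\}$ is a sublattice isometric to $(\OO,\,T(A)N)$.
\item[(iv)] Every nonzero vector of $\Lambda_{24}$ lies in exactly one $G_{A}$, and every $A\in{\cal C}_{3}$ has exactly $240\sigma_{3}(n(A))$ preimages.
\end{itemize}
Thus the whole Leech lattice has an $E_{8}$ fibration}
\begin{equation}
\Lambda_{24}\stackrel{E_{8}}{\longrightarrow}\Oc P^{2}({\bf Q}).
\end{equation}

\pf Let $\xi=(x,y,z)=i_{B}(u,r)$, and put $v=(x,y)=\iota u$.

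(i) The block is $N(u)B=N_{B}(v)B=vv^{\dagger}$.

(ii) Put $S(A)=A_{11}+2\ip{1}{A_{13}}+4A_{33}$, so that
\[
2T(A)=3A_{11}+6A_{22}+2\ip{g}{A_{21}}+S(A).
\]
By (\ref{t}), (\ref{id}) and (\ref{glue}),
\begin{align*}
S(\eta(\xi))&=\alpha N(u)+2\ip{1}{\pi\kappa(r\bar{u})}+4N(r)\\
&=N(tu)+2\ip{tu}{r}+4N(r)=N(tu+2r)=N(x+2z).
\end{align*}
Together with (i), this gives
\[
2T(\eta(\xi))=3N(x)+6N(y)+2\ip{gx}{y}+N(x+2z)=2q(\xi).
\]

(iii) If $A=A_{\infty}$, then $G_{A}=0\oplus0\oplus\OO$ by (i), and there $q=2N(z)=T(A)N(z)$. Any other $A\in{\cal P}_{3}$ equals $j_{B}(B')$ for unique $B,B'\in{\cal P}_{2}$. By (i), $G_{A}\subset M_{B}$. So (\ref{eta}) shows that $G_{A}=i_{B}(F_{B'})$, and that
\begin{equation}\label{fib}
\eta(i_{B}v')=N_{B'}(v')A\qquad(v'\in F_{B'}).
\end{equation}
By (ii), $q(i_{B}v')=T(A)N_{B'}(v')$. Now apply Lemma 1 to $B'$.

(iv) For $\xi\neq0$ the matrix $\eta(\xi)$ is a positive multiple of exactly one element of ${\cal P}_{3}$. By (ii) and (iii), the preimages of $nA$, for $A\in{\cal P}_{3}$, correspond to the elements of norm $n$ in $\OO$. These are counted by (a). \qd

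Summing over the fibres gives, with a formal variable $Y$,
\begin{equation}\label{EG}
\sum_{\xi\in\Lambda_{24}}Y^{q(\xi)}=1+240\sum_{A\in{\cal C}_{3}}\sigma_{3}(n(A))\,Y^{T(A)}.
\end{equation}
The first three shells of $\Lambda_{24}$ have 196560, 16773120 and 398034000 vectors {\bf [2]}. So there are 819, 69888 and 1651104 fibres of heights 2, 3 and 4.

The numerical identity (\ref{EG}) is due to Elkies and Gross {\bf [14]}, whose work is the closest to Theorem 1. The integral automorphisms of the determinant have two orbits on positive definite matrices of determinant 1, represented in their notation by $I$ and $E$. Since no element of ${\cal C}_{3}$ has height 1, our $T$ is their trace for $E$. They obtained (\ref{EG}) by restricting Kim's exceptional modular form {\bf [15]} and comparing modular forms of weight 12. Theorem 1 realizes the identity by a map whose fibres are $E_{8}$ lattices, and it uses no modular forms.

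For the inner shell, Hoggar {\bf [16]} suspected a link between the $98280=120\times819$ minimal lines of $\Lambda_{24}$ and the tight 5-design of 819 points in $\Oc P^{2}$. Wilson {\bf [11]} listed the minimal vectors in 819 sets of 240, each parametrized by the roots of $E_{8}$. Nasmith {\bf [17]} obtained both designs, by computer, from one set of octonionic reflections. Those results concern the first shell only.

Dixon's form of the statement also holds for $\Lambda_{16}$ and $\Lambda_{24}$ at every radius.

\st{Corollary 1.} {\it Every shell of $\Lambda_{16}$ and of $\Lambda_{24}$ is a disjoint union of scaled $E_{8}$ root systems.}

\pf In view of the fibrations, it suffices to split each shell of $E=E_{8}$. Call $E'\subset E$ {\it special} if it is the preimage of a totally singular 4-space of $E/2E$. Then $(E',N/2)$ is even unimodular, so it is again $E_{8}$, and $2E$ is special in it. We show by induction on $n$ that the vectors of norm $n$ in $E\setminus E'$ split, for every special $E'$.

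If $n$ is odd, this set is the whole shell. Take $E=\OO$, with set of units $U$. By (c), any $x$ of norm $n$ is congruent modulo $2\OO$ to a unit $u$, unique up to sign. So $x=up$ with $p=\bar{u}x\equiv1$, and $p$ is unique up to sign. The root systems $Up$, with $N(p)=n$ and $p\equiv1$, therefore partition the shell. (Normalizing modulo 2 in this way is an idea from {\bf [5,18]}.)

Let $n$ be even. The 135 nonzero singular classes of $E/2E$ can be partitioned by nine totally singular 4-spaces {\bf [19]}. By Witt's theorem we may take $E'/2E$ to be one of them. Let $E^{1},\ldots,E^{8}$ be the preimages of the others. Each vector of norm $n$ outside $E'$ lies in exactly one $E^{i}\setminus2E$. The case $n/2$, applied in $(E^{i},N/2)$, completes the induction.

The vectors of norm $n$ inside $E'$ form the shell of norm $n/2$ of $(E',N/2)$. A second induction therefore splits the whole shell. \qd

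\st{Corollary 2.} {\it The even unimodular lattices of rank at most 24 that have an $E_{8}$ fibration are exactly $E_{8}$, $E_{8}^{2}$, $E_{8}^{3}$ and $\Lambda_{24}$.}

\pf The lattice $E_{8}^{2}$ is a case of (\ref{Q}). So is each $F_{B}\oplus\OO$ inside $E_{8}^{3}$, with $0\oplus\OO$ as one fibre, and these fibrations combine into one of $E_{8}^{3}$. Conversely, a fibre that contains a root is an unscaled $E_{8}$, and hence an orthogonal summand. In rank at most 24 the root system is empty or of full rank {\bf [2]}. This leaves only the lattices listed. \qd

\section*{4. More Fibrations.}

The lattice $\Lambda_{16}$ also belongs to the Barnes--Wall series, and the inner shell fibration of {\bf [1]} continues along the whole series.

Let $e_{p}$, $p\in\F_{2}^{m}$, be an orthonormal basis of $\R^{2^{m}}$. Define $\Sigma_{m}^{+}$ and $\Sigma_{m}^{-}$ to be the sets of vectors
\begin{equation}\label{BW}
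|W|^{-1/2}\sum_{p\in W}(-1)^{f(p)}e_{p},
\end{equation}
where $f$ is a polynomial of degree at most 2, and $W\subset\F_{2}^{m}$ is an affine subspace of even or odd dimension respectively. Up to scale, each set is the inner shell of a Barnes--Wall lattice $BW_{2^{m}}$, and each has $\prod_{i=1}^{m}(2^{i}+2)$ elements (see {\bf [2]} and {\bf [20]}, Sections 9 and 10). In particular $\Sigma_{3}^{\pm}$ are $E_{8}$ root systems. They play the part of the sets $E_{8}^{\pm}$ of {\bf [1]}.

We use the standard link between these vectors and binary orthogonal geometry {\bf [21]}. For $s=(a,b)\in\F_{2}^{3}\times\F_{2}^{3}$ define an isometry of $\R^{8}$ by
\[
P(s)e_{p}=(-1)^{b\cdot p}e_{p+a}.
\]
With $s'=(a',b')$ and $h(s,s')=b\cdot a'$, we have
\begin{equation}\label{P}
P(s)P(s')=(-1)^{h(s,s')}P(s+s').
\end{equation}
Give $\F_{2}^{6}$ the quadratic form $a\cdot b$. For a nonzero $\psi\in\R^{8}$ put
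\[
I_{\psi}=\{s:P(s)\psi=\pm\psi\}.
\]
This is a subspace, and it is totally singular because $P(s)^{2}=(-1)^{a\cdot b}$.

If $\psi\in\Sigma_{3}^{\pm}$, then $\dim I_{\psi}=3$. To see this, write $\psi$ as in (\ref{BW}). Then $(a,b)\in I_{\psi}$ exactly when $W+a=W$ and $f(p+a)+f(p)+b\cdot p$ is constant on $W$. There are $|W|$ choices of $a$. For each of them $f(p+a)+f(p)$ is affine in $p$, so there are $8/|W|$ choices of $b$.

The next lemma is a restatement of Kantor's Desarguesian ovoid in $O_{8}^{+}(2^{d})$ {\bf [22]}.

\st{Lemma 4.} {\it For every $d\geq0$ there is a set ${\cal M}_{d}$ of $8^{d}$ linear maps $\F_{2}^{d}\to\F_{2}^{6}$ such that the difference of two distinct members never has totally singular image.}

\pf The case $d=0$ is trivial. Otherwise let $k_{1},\ldots,k_{d}$ be a basis of $K=\F_{2^{d}}$ over $\F_{2}$. Identify the linear map having columns $s_{1},\ldots,s_{d}$ with $\sum k_{i}s_{i}\in K^{6}$. If its image is totally singular, then the form $a\cdot b$ over $K$ vanishes at this vector.

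Let $K'$ be the cubic extension of $K$, with trace ${\rm Tr}$ and norm ${\rm Nm}$. A pair of dual bases identifies $(K^{6},a\cdot b)$ with $K'\times K'$ carrying the form ${\rm Tr}(yz)$. Let $y^{\#}$ be the product of the other two conjugates of $y$, and take ${\cal M}_{d}=\{(y,y^{\#}):y\in K'\}$. In characteristic 2 we have ${\rm Tr}(yy^{\#})={\rm Nm}(y)$. So for $y\neq z$,
\[
{\rm Tr}\bigl((y+z)(y^{\#}+z^{\#})\bigr)
={\rm Nm}(y)+{\rm Tr}(y^{\#}z+yz^{\#})+{\rm Nm}(z)={\rm Nm}(y+z),
\]
which is nonzero. \qd

Now let $m\geq3$ and write $\R^{2^{m}}=\R^{2^{m-3}}\otimes\R^{8}$. For each affine subspace $\Omega\subset\F_{2}^{m-3}$, of dimension $d$ say, fix an affine identification of $\Omega$ with $\F_{2}^{d}$. Given a linear map $\mu:\F_{2}^{d}\to\F_{2}^{6}$ and a function $\rho:\F_{2}^{d}\to\F_{2}$ of degree at most 2 with $\rho(0)=0$, define the isometric embedding
\[
\Phi_{\Omega,\mu,\rho}(\psi)=2^{-d/2}\sum_{\omega\in\Omega}(-1)^{\rho(\omega)}\,e_{\omega}\otimes P(\mu\omega)\psi\qquad(\psi\in\R^{8}).
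\]
Let $R_{\Omega,\mu,\rho}$ be the image of $\Sigma_{3}^{+}$ if $d$ is even, and of $\Sigma_{3}^{-}$ if $d$ is odd. It is an $E_{8}$ root system.

\st{Theorem 2.} {\it For every $m\geq3$, the sets $R_{\Omega,\mu,\rho}$ with $\mu\in{\cal M}_{\dim\Omega}$ partition the inner shell $\Sigma_{m}^{+}$ of $BW_{2^{m}}$ into $\prod_{i=4}^{m}(2^{i}+2)$ root systems of type $E_{8}$. The spans of any two of them meet only at the origin.}

\pf First let $\mu=(\mu_{1},\mu_{2})$ be arbitrary, and let $\psi\in\Sigma_{3}^{\pm}$ have support $W_{0}$ and sign polynomial $f_{0}$. Then $\Phi_{\Omega,\mu,\rho}(\psi)$ has support
\[
W=\{(\omega,\,p+\mu_{1}\omega):\omega\in\Omega,\ p\in W_{0}\},
\]
of dimension $d+\dim W_{0}$. Its sign polynomial is $\rho(\omega)+p\cdot\mu_{2}\omega+f_{0}(p)$. Hence $R_{\Omega,\mu,\rho}\subset\Sigma_{m}^{+}$.

Every vector (\ref{BW}) of $\Sigma_{m}^{+}$ arises in this way. Take $\Omega$ to be the projection of $W$, take $W_{0}$ to be the slice over $\omega=0$, and take $\mu_{1}$ from an affine section of $W\to\Omega$. Then write $f$ in the coordinates $(\omega,p)$ and sort its monomials to obtain $\rho$, $\mu_{2}$ and $f_{0}$.

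Next we move $\mu$ into ${\cal M}_{d}$. The maps with image in $I_{\psi}$ form a subgroup of index $8^{d}$ among all linear maps $\F_{2}^{d}\to\F_{2}^{6}$. By Lemma 4, ${\cal M}_{d}$ meets each coset exactly once. So $\mu=\mu'+\nu$, where $\mu'\in{\cal M}_{d}$ and $\nu$ has image in $I_{\psi}$. Write $P(\nu\omega)\psi=(-1)^{\epsilon(\omega)}\psi$. By (\ref{P}),
\[
\epsilon(\omega+\omega')+\epsilon(\omega)+\epsilon(\omega')=h(\nu\omega,\nu\omega').
\]
The right side is bilinear, so $\epsilon$ has degree at most 2 and $\epsilon(0)=0$. By (\ref{P}) again,
\[
\Phi_{\Omega,\mu,\rho}(\psi)=\Phi_{\Omega,\mu',\rho'}(\psi),\qquad
\rho'(\omega)=\rho(\omega)+\epsilon(\omega)+h(\mu'\omega,\nu\omega).
\]
Thus the stated sets cover $\Sigma_{m}^{+}$.

Finally, suppose that $\Phi_{\Omega,\mu,\rho}(\psi)=\Phi_{\Omega',\mu',\rho'}(\psi')\neq0$ for two of the stated triples and some $\psi,\psi'\in\R^{8}$. Comparing supports gives $\Omega=\Omega'$. The component at $\omega=0$ gives $\psi=\psi'$. The other components show that $\mu-\mu'$ has image in the totally singular space $I_{\psi}$. Hence $\mu=\mu'$ by Lemma 4, and then $\rho=\rho'$. This proves that the spans meet only at the origin. The number of root systems is therefore $|\Sigma_{m}^{+}|/240$. \qd

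For $m=4$, the two points of $\F_{2}$ give 2 root systems and the line gives $8\times2=16$. This is the count $480+3840$ of {\bf [1]}. For $m=5$ we get $4+6\times16+64\times8=612$ root systems, which account for the 146880 minimal vectors of $BW_{32}$. (The corresponding partition problem for finite polar spaces is that of generalized ovoids {\bf [23]}.)

\section*{5. Conclusion.}

Hopf fibrations with fibre $S^{7}$ stop in dimension 16, but lattice fibrations with fibre $E_{8}$ continue. The step to $\Lambda_{24}$ works because the third octonion is attached modulo 2, where every isometry lifts to $E_{8}$.

Two questions remain. The map $\eta$ depends on a choice for each line through $A_{\infty}$, and we do not know how symmetric it can be made. For $m\geq5$, Theorem 2 treats only the inner shell, and we do not know whether the whole of $BW_{32}$ has an $E_{8}$ fibration.

\end{document}
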